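# Dark KdV Equations with Any Number of Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark equation is a linear equation whose coefficients depend on a solution of an integrable system and which respects the symmetries of that system. Kupershmidt found all scalar homogeneous polynomial dark equations for the first two nontrivial KdV flows. We treat an arbitrary number of components. Up to rational pseudodifferential substitutions, every such system is block triangular. Each irreducible block is either a first-order scalar equation or the system satisfied by a product of Schrödinger eigenfunctions with proportional spectral parameters, times an exponential. We determine which products occur and when two of them give equivalent systems. Irreducible blocks exist in every size, and there is an irreducible extension of the first two flows that admits no further KdV flow.

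**Contents**

1. Introduction
2. Products of eigenfunctions
3. Irreducibility
4. Multisoliton expansions
5. Poles of solutions
6. The finite-dimensional case
7. The first-order case
8. Extensions with one and two components
9. Higher flows

## 1. Introduction

Let a linear wave travel on a solution of an integrable equation without acting back on it. For which wave equations does the combined system keep the symmetries of the background?

We consider the KdV background. Let $C=\mathbb C[u,u^{(1)},u^{(2)},\dots]$, where $u^{(i)}=\partial^iu$ has weight $i+2$ and $\partial$ has weight 1. We index the KdV flows by their odd orders: $X_j(u)=\partial(r_j)=u^{(j)}+\cdots$, with
$$r_1=u,\qquad r_3=3u^2+u_{xx},\qquad r_5=10u^3+5u_x^2+10uu_{xx}+u^{(4)}.$$
Fix a finite set $J$ of odd positive integers containing $1,3,5$, and put $t_1=x$.

**Problem 1.1.** Describe the families of $N\times N$ matrices $A_j$ over $C[\partial]$, with $A_1=\partial$, for which the flows
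$$u_{t_j}=X_j(u),\qquad \varphi_{t_j}=A_j(\varphi),\qquad j\in J,\tag{1.2}$$
commute and are homogeneous: for some integers $w_1,\dots,w_N$, the entry $(A_j)_{ab}$ has weight $j+w_a-w_b$.

We call such a family an *extension*. For $J=\{1,3,5\}$ the problem is Kupershmidt's [7], who solved it for $N=1$. He found eight third-order extensions and one first-order family. He also suggested [7, Remark 9.50] that the building blocks of all extensions have sizes at most the order of the Lax operator, here 2.

Later classifications also concern one extra field. They cover the modified KdV equation [15], the KdV equation with source terms [9], and polynomial two-field systems in which $u$ is one of the fields [10]. Lou [9] also constructs triangular examples with many components. We know of no earlier classification for $N\ge2$.

For vector $\varphi$ we must say when two extensions are the same. Let $\mathbb K$ be the fraction field of $C$, and $\mathbb S$ the skew field of fractions of $\mathbb K[\partial]$. A substitution $\varphi\mapsto T\varphi$, $T\in GL_N(\mathbb S)$, acts by
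$$A_j\mapsto\big(X_j(T)+TA_j\big)T^{-1}.\tag{1.3}$$
Families related by (1.3) are *equivalent*. An extension is *irreducible* if no such substitution makes it block triangular.

There are two sources of irreducible extensions. The first is the family of [7, §9]:
$$\mathcal F_\alpha:\qquad \varphi_{t_j}=2r_{j-2}\,\varphi_x+\alpha\, r_{j-2,x}\,\varphi,\qquad j\ge3,\quad\alpha\in\mathbb C.\tag{1.4}$$
The second starts from the Lax system
$$\psi_{xx}=(\lambda-u)\psi,\qquad\psi_{t_j}=b_j\psi_x-\tfrac12b_{j,x}\psi,\qquad b_1=1,\quad b_{j+2}=4\lambda b_j+2r_j.\tag{1.5}$$
A *datum* $\Delta$ consists of distinct complex numbers $\lambda_1,\dots,\lambda_r$ ($r\ge0$), positive integers $n_1,\dots,n_r$, and complex numbers $c_j$, $j\in J$. It stands for the product
$$\psi_1^{n_1}\cdots\psi_r^{n_r}\exp\sum_{j\in J}c_jz^jt_j,\tag{1.6}$$
where $z$ is a parameter and $\psi_i$ solves (1.5) with $\lambda=\lambda_iz^2$.

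Choose $\mu_i$ with $\mu_i^2=\lambda_i$. A *branch* is a tuple $m$ with $m_i\in\{n_i,n_i-2,\dots,-n_i\}$. Set
$$p_j(m)=c_j+2^{j-1}\sum_im_i\mu_i^j.\tag{1.7}$$
A branch is *null* if $p_1(m)=0$. The datum is *admissible* if some branch is not null and every null branch has $p_j(m)=0$ for all $j\in J$.

*Rescaling* by $\zeta\in\mathbb C^*$ replaces $(\lambda_i,c_j)$ by $(\zeta^2\lambda_i,\zeta^jc_j)$. The rescalings that fix an admissible datum, up to renumbering, form a finite cyclic group $G$. Let $d$ be its order, and put
$$N(\Delta)=\frac1d\,\#\{\text{branches that are not null}\}.\tag{1.8}$$

**Theorem 1.9.**

(i) *Every admissible datum defines an extension $\mathcal P(\Delta)$ with $N(\Delta)$ components.*

(ii) *The extensions $\mathcal F_\alpha$ and $\mathcal P(\Delta)$ are irreducible. The only equivalences among them come from rescaling $\Delta$, and from $\alpha\mapsto2-\alpha$ for integer $\alpha$.*

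(iii) *Every extension is equivalent to a block triangular family whose diagonal blocks are of the form $\mathcal F_\alpha$ or $\mathcal P(\Delta)$.*

The blocks are unique up to order and equivalence, by the Jordan–Hölder theorem. The product $\psi^{2N-1}$ has $d=2$ and no null branches. So irreducible blocks of every size $N$ exist, and the suggested bound fails. We do not classify the off-diagonal blocks, or the different polynomial representatives of one equivalence class.

The paper is arranged as follows. Sections 2 and 3 prove (i) and (ii). In Section 4 we let $sl_2[\lambda]$ act on multisoliton expansions. Section 5 locates the poles of the solutions of an arbitrary extension; only there is the fifth-order flow essential. Sections 6 and 7 prove (iii). Section 8 lists the irreducible extensions with $N\le2$, and Section 9 decides which higher flows an irreducible extension admits.

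## 2. Products of eigenfunctions

**Example 2.1.** Let $\varphi=\psi^3$ and $\chi=\lambda\psi^3$. With $w=\lambda-u$, equation (1.5) gives
$$\varphi^{(4)}-10(w\varphi_x)_x+(9w^2-3w_{xx})\varphi=0.$$
This expresses $\lambda^2\varphi$ through $\varphi$ and $\chi$. The $t_3$-equations therefore close:
$$\begin{aligned}\varphi_t&=4\chi_x+2u\varphi_x-3u_x\varphi,\\ \chi_t&=\tfrac{40}9\chi_{xxx}+10u\chi_x+5u_x\chi-\tfrac49\big(\varphi^{(4)}+10(u\varphi_x)_x+(9u^2+3u_{xx})\varphi\big)_x.\end{aligned}\tag{2.2}$$

To do this in general we use modules. A *module* is a left $C[\partial]$-module with commuting operators $X_j$, $j\in J$, that obey the Leibniz rule, with $X_1=\partial$. Its *rank* is $\dim_{\mathbb S}\mathbb S\otimes M$. A union of submodules that are finitely generated over $C$ has rank 0.

An extension gives the graded module $M=C[\partial]^N$ of rows $P$, with $X_j\cdot P=X_j(P)+PA_j$. Conversely, a graded module that is free of finite rank over $C[\partial]$ gives an extension. Equivalence means isomorphism of the spaces $\mathbb S\otimes M$ together with their operators $X_j$.

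Let $\mathsf e,\mathsf h,\mathsf f$ be the standard basis of $sl_2$, and $\mathfrak g=sl_2[\lambda]$. Let $\mathfrak L=\mathfrak g\oplus\bigoplus_{j\in J}\mathbb C\mathsf c_j$, with the $\mathsf c_j$ central. Give $\mathsf e,\mathsf h,\mathsf f,\lambda,\mathsf c_j$ the degrees $1,0,-1,2,j$. The elements
$$B_j=b_j\big(\mathsf e+(\lambda-u)\mathsf f\big)-\tfrac12b_{j,x}\mathsf h-\tfrac12b_{j,xx}\mathsf f+\mathsf c_j\tag{2.3}$$
of $C\otimes\mathfrak L$ have weight $j$. They satisfy the zero-curvature equations, since apart from the central terms they are the matrix form of (1.5). At $u=0$ they become
$$\mathsf p_j=(4\lambda)^{(j-1)/2}(\mathsf e+\lambda\mathsf f)+\mathsf c_j.$$
Hence every right $\mathfrak L$-module $V$ gives a module $C\otimes V$:
$$X_j(gv)=X_j(g)v+g\,vB_j,\qquad g\in C,\ v\in V.\tag{2.4}$$
The Verma module of $sl_2$ with $v_0\mathsf f=0$, $v_0\mathsf h=-\alpha v_0$ gives $\mathcal F_\alpha$.

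For a datum $\Delta$, let $V(\Delta)$ be the space of polynomials in $z,\psi_i,\psi_i'$ that have degree $n_i$ in each pair $(\psi_i,\psi_i')$. The algebra $\mathfrak g$ acts on the row basis $(\psi_i,\psi_i')$ with $\lambda=\lambda_iz^2$, and $\mathsf c_j$ acts as $c_jz^j$. The weights of $z,\psi_i,\psi_i'$ are $1,0,1$. Then (2.4) is the rule for differentiating (1.6). The group $G$ acts on $V(\Delta)$ by $z\mapsto\zeta z$ and the accompanying permutation of the pairs. This action commutes with $\mathfrak L$.

**Proposition 2.5.** *For admissible $\Delta$, the module $C\otimes V(\Delta)^G$ has a graded submodule $\mathcal P(\Delta)$ that is free of rank $N(\Delta)$ over $C[\partial]$, with quotient of rank 0.*

*Proof.* Assume first that all $\lambda_i\ne0$. Write $V=V(\Delta)$ and $\sigma=\sum n_i$.

The equation $v_x+v^2=\lambda_iz^2-u$ has two solutions $v_{i,\pm}=\pm\mu_iz+O(z^{-1})$ in $C((z^{-1}))$. For either one, set $\rho_j=b_jv-\frac12b_{j,x}$. Then
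$$X_j(v)=\partial\rho_j,\qquad X_j(\psi_i'-v\psi_i)=-\rho_j\,(\psi_i'-v\psi_i).$$
The first identity shows that the nonnegative powers of $z$ in $\rho_j$ have constant coefficients. They can thus be read off at $u=0$.

Put $y_{i,\pm}=z^{-1}(\psi_i'-v_{i,\mp}\psi_i)$. The monomials
$$y^m=\prod_iy_{i,+}^{(n_i+m_i)/2}\,y_{i,-}^{(n_i-m_i)/2}$$
have weight 0. They form a basis over $C((z^{-1}))$, and
$$X_j(y^m)=\big(p_j(m)z^j+O(z^{-1})\big)y^m.\tag{2.6}$$
Let $L=\lceil\sigma/2\rceil$. By admissibility, $z^{L-1}C[[z^{-1}]]\,y^m$ is a submodule for each null $m$. Taking null components therefore gives a graded morphism
$$\pi:C\otimes V\to Q=\bigoplus_{m\text{ null}}C((z^{-1}))\,y^m\big/z^{L-1}C[[z^{-1}]]\,y^m.\tag{2.7}$$
The module $Q$ is free over $C$ and has rank 0.

Let $\pi_0$ be $\pi$ at $u=0$. There $\mathsf p_1$ multiplies the $m$-th component by $p_1(m)z$. On $V/zV$ it acts as $\mathsf e$ in a tensor product of $sl_2$-modules. So on $V/zV$ it is injective in weights $<\sigma/2$, and its image contains all weights $>\sigma/2$. This has two consequences.

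(a) A nonzero element of $\ker\mathsf p_1\subset V$ of least weight is not divisible by $z$. Its weight is therefore at least $L$. Elements of $\ker\mathsf p_1$ have only null components, so $\pi_0$ is injective on $\ker\mathsf p_1$. Thus $\ker\pi_0$ is torsion-free over $\mathbb C[\mathsf p_1]$.

(b) For $l>\sigma/2$, the weight spaces satisfy $V_l=zV_{l-1}+V_{l-1}\mathsf p_1$. The second summand has no null components. So the space of tuples of null components of $V_l$ is the same for all $l\ge\lfloor\sigma/2\rfloor$. For large $l$ it contains all tuples. Thus $\pi_0$ is onto.

By the graded Nakayama lemma, $\pi$ is onto, and $\ker\pi$ is free over $C$ with fibre $\ker\pi_0$ at $u=0$. In large weights, the dimension of this fibre is the number of non-null branches. By (a), the fibre is free of that rank over $\mathbb C[\mathsf p_1]$. Lifting a homogeneous basis gives a basis of $\ker\pi$ over $C[\partial]$.

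If some $\lambda_i=0$, carry out the construction without this factor and tensor with it afterwards. The new fibre is filtered by $n_i+1$ copies of the old one, so it is again free.

The group $G$ permutes the null branches and preserves the submodule just constructed. Let $\mathcal P(\Delta)$ be its $G$-invariant part. This is a graded direct summand, hence free. Multiplication by $z$ identifies the $d$ eigenspaces of $G$ after tensoring with $\mathbb S$, so the rank is $N(\Delta)$. ∎

The proof also shows that $\mathbb S\otimes C\otimes V(\Delta)$ is a sum of $d$ copies of $\mathbb S\otimes\mathcal P(\Delta)$.

## 3. Irreducibility

**Proposition 3.1.** *Let $V$ be a right $\mathfrak L$-module. Let $\mathcal N\subset\mathbb K\otimes V$ be a $\mathbb K$-subspace stable under the $X_j$. Suppose $\mathcal N$ has finite rank and the quotient by $\mathcal N$ is torsion-free over $\mathbb K[\partial]$. Then $\mathcal N=\mathbb K\otimes V'$ for an $\mathfrak L$-submodule $V'$.*

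*Proof.* Put $\partial_i=\partial/\partial u^{(i)}$. On $\mathbb K\otimes V$,
$$[\partial_i,\partial]=\partial_{i-1}\quad(i\ge1),\qquad[\partial_i,X_3]=\partial_{i-3}+\sum_{l\ge i-1}a_{il}\partial_l\quad(i\ge3),$$
with $a_{il}\in C$. The maps $\beta_i(g)=\partial_ig\bmod\mathcal N$ are $\mathbb K$-linear on $\mathcal N$.

Suppose they do not all vanish. If $g\in\mathcal N$ is not killed by all of them, let $n(g)$ be the largest $i$ with $\beta_i(g)\ne0$, and let $\ell(g)=\beta_{n(g)}(g)$. The first commutator gives
$$n(\partial g)=n(g)+1,\qquad\ell(\partial g)=\ell(g).$$
Hence elements whose $\ell(g)$ are independent over $\mathbb K$ are themselves independent over $\mathbb K[\partial]$. So the span of all the $\ell(g)$ is finite-dimensional.

Take $n(g)=n\ge1$ and put $g'=(\partial^3-X_3)g$. The two commutators give $\beta_i(g')=0$ for $i\ge n+3$, and $\beta_{n+2}(g')=3\partial\ell(g)$. So the span of the $\ell(g)$ is stable under $\partial$. This contradicts torsion-freeness.

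Thus $\mathcal N$ is stable under all $\partial_i$. Reduced row echelon form then shows that $\mathcal N=\mathbb K\otimes V'$. The subspace $V'$ is stable under the coefficients of the $B_j$. These include $\mathsf e+\lambda\mathsf f+\mathsf c_1$, $\mathsf f$ and $\mathsf h$, and they generate $\mathfrak L$. ∎

The spaces $V(\Delta)^G$ are polynomial forms of the loop modules of Chari and Pressley [3]. We need the following property of them.

**Proposition 3.2.** *Every nonzero submodule $V'\subset V(\Delta)^G$ has finite codimension.*

*Proof.* Over $\mathbb C(z)$, the module $V(\Delta)$ is a tensor product of evaluation modules at distinct points, so it is irreducible. Its vectors killed by $\mathsf f\,\mathbb C[\lambda]$ are the multiples of $v_0=\prod\psi_i^{n_i}$. This subalgebra acts nilpotently, so $V'$ contains $g(z^d)v_0$ for some nonzero polynomial $g$.

On multiples of $v_0$, the elements $\lambda^l\mathsf h$ and $\mathsf c_j$ act by the monomials
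$$z^{2l}\sum_in_i\lambda_i^l\quad(l\ge0),\qquad c_jz^j.\tag{3.3}$$
Their coefficients determine $\Delta$. Therefore the degrees of the nonzero ones have greatest common divisor $d$. It follows that $V'$ contains $g(z^d)z^{dl}v_0$ for all large $l$. These vectors generate a $\mathbb C[z^d]$-submodule of full rank in $V(\Delta)^G$. ∎

*Proof of Theorem 1.9(ii).* Let $V$ be $V(\Delta)^G$ or a Verma module. In both cases, nonzero submodules have finite codimension.

Apply Proposition 3.1 to the torsion of $\mathbb K\otimes V$. Since the rank is positive, the torsion is zero. Apply it next to the intersection of $\mathbb K\otimes V$ with a nonzero invariant subspace of $\mathbb S\otimes C\otimes V$. The quotient is finite-dimensional over $\mathbb K$ and torsion-free, hence zero. This proves irreducibility.

Finally, apply Proposition 3.1 to the graph of an equivalence between two such modules. It shows that the corresponding $\mathfrak L$-modules have isomorphic nonzero submodules. The converse is clear.

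For two Verma modules this happens exactly when $\alpha'=\alpha$, or $\alpha\in\mathbb Z$ and $\alpha'=2-\alpha$. A Verma module cannot be matched with $V(\Delta)^G$, on which $\mathsf e$ is nilpotent. For two data, compare the actions of $\lambda^l\mathsf h$ and $\mathsf c_j$ on the vectors killed by $\mathsf f\,\mathbb C[\lambda]$. The two curves parametrized by (3.3) must coincide, so the data differ by a rescaling. ∎

## 4. Multisoliton expansions

The algebra $sl_2[\lambda]$ is known to govern finite-dimensional coverings of KdV [5, 6]. An extension has infinite rank over $C$, and we obtain an action of this algebra by a different route. The operator $\mathcal D$ below is the vertex operator of [4, 8]. The condition on residues is a classical analogue of the form factor axiom used in [1].

Put $\theta(\eta)=\sum_{j\in J}\eta^jt_j$. A *tower* is a sequence
$$f_n=e^{\theta(\eta_1)+\dots+\theta(\eta_n)}\tilde f_n,\qquad n\ge0,$$
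where $\tilde f_n$ is symmetric and rational in $\eta_1,\dots,\eta_n$ and is an exponential polynomial in $t$. One should think of $f_n$ as the part of a quantity, evaluated on an $n$-soliton solution, that is linear in each amplitude. Accordingly,
$$(fg)_n=\sum_{I\subset\{1,\dots,n\}}f(\eta_I)\,g(\eta_{I^c}).$$

A tower is *regular* if all the $\tilde f_n$ satisfy the following with the same choices for every $n$:

- their $t$-dependence lies in one finite-dimensional space;
- their total degree in $\eta$ is at most some $D$;
- for some polynomial $q$ and integer $\ell$, their denominators divide
$$\prod_iq(\eta_i)\prod_{i<l}(\eta_i+\eta_l)^\ell.\tag{4.1}$$

The poles $\eta_i=\text{const}$ are called *fixed*. Regular towers form an algebra.

Define towers $\tau$ and $\tau^{[a]}$ by
$$\tilde\tau_n=\prod_{i<l}\Big(\frac{\eta_i-\eta_l}{\eta_i+\eta_l}\Big)^2,\qquad\tau^{[a]}_n=\tau_n\prod_i\frac{a-\eta_i}{a+\eta_i}.$$
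The standard multisoliton formulae [12] say that
$$u=2\partial^2\log\tau,\qquad\psi(a)=e^{\theta(a)/2}\,\tau^{[a]}/\tau\tag{4.2}$$
solve the KdV flows and the system (1.5) with $\lambda=a^2/4$.

In this way $C$ embeds in the regular towers. An element of weight $w$ has all its terms homogeneous of degree $w$ in $\eta$. If it has degree $n$ in $u$, its lowest term is the $n$-th, and equals $\prod2\eta_i^2$ times its symbol. Every symmetric polynomial is such a symbol.

Introduce the operators
$$\begin{gathered}(\mathcal D(\xi)f)_n=\frac{f_{n+1}(\xi,\eta_1,\dots,\eta_n)}{2\xi},\qquad(Y[g]f)_n=\sum_ig(\eta_i)\,f_n,\\ R_l(\xi)=\operatorname{Res}_{\xi'=-\xi}(\xi+\xi')^l\,\mathcal D(\xi')\mathcal D(\xi),\qquad H(\xi)=R_0(\xi)+Y[\Gamma_\xi],\\ E_i=\oint\xi^i\,\mathcal D(\xi),\qquad\mathsf p_j=\partial_{t_j}-Y[\eta^j],\end{gathered}\tag{4.3}$$
where $\Gamma_\xi(\eta)=4\eta/(\xi^2-\eta^2)$. The symbol $\oint$ means $\frac1{2\pi i}\oint d\xi$ over a circle that contains $0$ and the fixed poles but none of the points $\pm\eta_l$. The $E_i$ preserve regularity.

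All these operators commute with the $\partial_{t_j}$, and all are derivations. For $R_l$, the reason is that the cross terms $\mathcal D(\xi)f\cdot\mathcal D(\xi')g$ have no pole at $\xi+\xi'=0$. The operators $\mathcal D$ and $R_l$ at independent arguments commute. For odd $g$,
$$\begin{aligned}[\mathcal D(\xi),Y[g]]&=g(\xi)\mathcal D(\xi),\\ [R_l(\xi),Y[g]]&=g'(\xi)R_{l+1}(\xi)+\text{multiples of }R_{l+2}(\xi),\dots\end{aligned}\tag{4.4}$$

The explicit form of $\tau$, and the identity
$$\frac{(\xi-\xi')^2}{4\xi\xi'(\xi+\xi')^2}=\frac1{4\xi\xi'}-\frac1{(\xi+\xi')^2},$$
give
$$\begin{gathered}R_1\tau=-\tau,\quad R_l\tau=0\ (l\ge2),\quad H(\xi)\tau=-\theta'(\xi)\tau,\quad\mathsf p_j\tau=0,\\ E_0\tau=\tfrac12\tau,\quad E_i\tau=0\ (i\ge1),\quad(E_{-1}+2Y[\eta^{-1}])\tau=\tfrac12x\tau.\end{gathered}\tag{4.5}$$
Each operator in (4.5) sends $\log\tau$ to a function at most linear in $x$. So each of them annihilates $C$.

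Call a regular tower $f$ *tame* if its poles $\eta_i+\eta_l=0$ are at most simple and $H(\xi)f$ is a finite sum $\sum h_s(\xi)f^{(s)}$, with $f^{(s)}$ regular and $h_s$ rational and vanishing at infinity. Tame towers form an algebra $\mathcal T\supset C$.

On $\mathcal T$, the operator $H(\xi)$ is even in $\xi$, by the symmetry of $f_n$. Write $H(\xi)=\sum_{j>0}H_j\xi^{-j-1}$, with $j$ odd. Set $H_j=4Y[\eta^j]$ for negative odd $j$, and $H_j=0$ for even $j$.

**Proposition 4.6.** *The correspondence*
$$E_{2i}\leftrightarrow-(4\lambda)^i\mathsf h,\quad E_{2i+1}\leftrightarrow2(4\lambda)^i(\mathsf e-\lambda\mathsf f),\quad H_{2i+1}\leftrightarrow-4(4\lambda)^i(\mathsf e+\lambda\mathsf f),$$
*together with $\mathsf c_j=\mathsf p_j+H_j/4$, defines a left action of $\mathfrak L$ on $\mathcal T$ by derivations that annihilate $C$.*

*Proof.* For $\xi$ outside the contour, (4.4) gives
$$[E_i,H(\xi)]=\oint\zeta^i\,\Gamma_\xi(\zeta)\,\mathcal D(\zeta),$$
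the integral being taken in $\zeta$. The right side is a finite sum of regular towers times rational functions of $\xi$ that vanish at infinity. So $E_i$ preserves $\mathcal T$. Expanding at $\xi=\infty$, we get
$$[E_i,H_j]=4E_{i+j}\qquad(j\text{ odd}),\tag{4.7}$$
the case $j<0$ being immediate from (4.4).

The products $E_iE_l$ and $E_lE_i$ differ only in the order of two nested contours. Their difference is the residue at $\xi+\xi'=0$, so $[E_i,E_l]=(-1)^i\oint\xi^{i+l}R_0(\xi)$. On the contour,
$$R_0(\xi)=H(\xi)-Y[\Gamma_\xi]=\sum_{j\in\mathbb Z}H_j\xi^{-j-1}.$$
Hence
$$[E_i,E_l]=(-1)^iH_{i+l}.\tag{4.8}$$
In particular the $H_j$ preserve $\mathcal T$. By (4.7), (4.8) and the Jacobi identity, they commute. These are the relations of $sl_2[\lambda,\lambda^{-1}]$ in the stated basis.

By (4.4), $\mathsf p_j$ preserves $\mathcal T$ and $[\mathsf p_j,E_i]=E_{i+j}$. So $\mathsf c_j$ is central. Finally, $\mathfrak g$ is spanned by the $E_i$ with $i\ge0$, the $H_j$ with $j>0$, and $-\mathsf f=E_{-1}+\frac12H_{-1}$. All of these annihilate $C$. ∎

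**Proposition 4.9.**

(i) *Let $f\in\mathcal T$. Suppose the terms of order $<n$ vanish in $f$ and in every $\delta f$, $\delta\in\mathfrak g$. Then $\tilde f_n$ is a polynomial in $\eta$ divisible by $\prod\eta_i^2$.*

(ii) *The elements of $\mathcal T$ killed by $\mathfrak L$ are exactly those of $C$.*

*Proof.* (i) The equalities $(E_if)_{n-1}=0$, $i\ge0$, say that $\tilde f_n/\eta_1$ has no fixed pole in $\eta_1$. Then $(\mathsf ff)_{n-1}=0$ says that it vanishes at $\eta_1=0$. The equalities $(H_jf)_{n-2}=0$, $j>0$, say that it has no pole at $\eta_1+\eta_2=0$.

(ii) The $\tilde f_n$ do not depend on $t$. By (i), we can cancel the lowest term of $f$ by an element of $C$ whose weight is at most the degree bound $D$. Repeat this step. The $n$-th step has a nonzero term to cancel only if $2n\le D$, so the process ends. ∎

**Proposition 4.10.** *Let $\rho$ be a finite-dimensional representation of $\mathfrak L$ in which the $\mathsf c_j$ act by scalars $c_j$. There is an invertible matrix $\Psi_\rho$ over $\mathcal T$ with*
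$$\partial_{t_j}\Psi_\rho=\rho(B_j)\Psi_\rho,\qquad\delta\Psi_\rho=\Psi_\rho\,\rho(\delta)\quad(\delta\in\mathfrak L).$$

*Proof.* The calculation behind (4.5), applied to $\tau^{[a]}$, gives $R_1\psi(a)=0$ and
$$H(\xi)\psi(a)=\frac{-2a}{\xi^2-a^2}\,\psi(a),\qquad E_i\psi(a)=-(-a)^i\psi(-a)\quad(i\ge0),$$
$$\mathsf f\psi(a)=\frac{\psi(a)-\psi(-a)}a,\qquad\mathsf c_j\psi(a)=0.$$
Write $\psi(a)=\psi^{(1)}+\frac a2\psi^{(2)}$, with $\psi^{(1)},\psi^{(2)}$ even in $a$. Let $\Psi(\lambda)$ be their Wronskian matrix. It has determinant 1, and its Taylor coefficients at any $\lambda$ are tame. The displayed formulae say that $\delta\Psi=\Psi\cdot\delta(\lambda)$ for $\delta\in\mathfrak g$.

The representation $\rho|_{\mathfrak g}$ factors through $sl_2(\mathbb C[\lambda]/(r))$ for some polynomial $r\neq0$. This Lie algebra is perfect, and the algebraic group $SL_2(\mathbb C[\lambda]/(r))$ is simply connected. So $\rho$ integrates to a rational representation of the group. Take $\Psi_\rho=\rho(\Psi\bmod r)\exp\sum c_jt_j$. ∎

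## 5. Poles of solutions

Fix an extension, and let $\omega_j(\partial)$ be $A_j$ at $u=0$. By homogeneity, the commuting matrices $\omega_j(k)$ have joint eigenvalues of the form $(\gamma_jk^j)_{j\in J}$. Put $s_j=\eta_1^j+\dots+\eta_n^j$. The possible small denominators are
$$g_j=s_j+\gamma_jk^j-\gamma_j'(k+s_1)^j,\tag{5.1}$$
where $\gamma,\gamma'$ are two joint eigenvalues. As in the symbolic method of Sanders and Wang [13], we look for their common factors.

**Proposition 5.2.** *For $n\ge1$ we have $g_3\ne0$. For $n=2$, the only possible irreducible common factors of $g_3$ and $g_5$ are $\eta_1+\eta_2$, $k+\eta_1$ and $k+\eta_2$. For $n\ge3$ there are none.*

*Proof.* The coefficients of $k^2\eta_1$ and $\eta_1^3$ in $g_3$ are $-3\gamma_3'$ and $1-\gamma_3'$, so $g_3\ne0$. Put $k'=k+s_1$.

Let $n=2$, and take a common factor other than $s_1$. On its zero set, $g_3=0$ expresses $\eta_1\eta_2$ through $k$ and $k'$. So $k$ and $k'$ are algebraically independent there. Power sums of two variables satisfy
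$$9s_1s_5=5s_3^2+5s_1^3s_3-s_1^6.$$
Substitute $s_j=\gamma_j'k'^j-\gamma_jk^j$, and compare the coefficients of $k'^4k^2$ and $k'^2k^4$. This gives $\gamma_3'=\gamma_3=1$. Then $g_3=-3(\eta_1+\eta_2)(k+\eta_1)(k+\eta_2)$.

Let $n=3$, and put $\Pi=\prod_{i<l}(\eta_i+\eta_l)$. In terms of the elementary symmetric functions,
$$\Pi=e_1e_2-e_3,\qquad s_1^3-s_3=3\Pi,\qquad s_1^5-s_5=5\Pi\,(e_1^2-e_2).$$
Where $\Pi\ne0$, the numbers $s_1,s_3,s_5$ thus determine the $\eta_i$ up to order. On $g_3=g_5=0$ these numbers are functions of $(k,k')$. So this part of the common zero set has dimension at most 2 in $\mathbb C^4$. A common factor must therefore be some $\eta_i+\eta_l$. But modulo such a factor, $g_3$ is the nonzero form with $n=1$.

For $n>3$, set $\eta_4=\dots=\eta_n=0$. A common factor is homogeneous, so it would restrict to a common factor for $n=3$. ∎

**Proposition 5.3.** *The equations $\Phi_{t_j}=A_j(\Phi)$ have a unique matrix solution*
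$$\Phi(k)=W\exp\sum_{j\in J}\omega_j(k)t_j,$$
*where $W$ is a tower with $W_0=1$ and with $\tilde W_n$ rational in $(\eta,k)$ and independent of $t$. The entry $(a,b)$ of $\tilde W_n$ is homogeneous of degree $w_a-w_b$. There are an integer $\ell$ and a form $q(\eta,k)=\eta^\ell\prod_\nu(\eta-\nu k)$, with all $\nu\ne0$, such that the denominator of every $\tilde W_n$ divides*
$$k^\ell\prod_iq(\eta_i,k)\prod_{i<l}(\eta_i+\eta_l)^\ell.\tag{5.4}$$

*Proof.* The $t_j$-equation reads
$$s_j\tilde W_n+\tilde W_n\omega_j(k)-\omega_j(k+s_1)\tilde W_n=\sum_{I\subsetneq\{1,\dots,n\}}a_{j,I}\,\tilde W(\eta_I).\tag{5.5}$$
The matrix $a_{j,I}$ is polynomial in $k$ and $\eta_I$. Its only poles are simple ones at $\eta_i+\eta_l=0$ with $i,l\notin I$.

The left sides of (5.5) define commuting operators $\mathcal G_j$ on matrices, whose joint eigenvalues are the $g_j$. Since $g_3\ne0$, the $t_3$-equation has a unique solution, and that solution is homogeneous. Then $\Phi_{t_j}-A_j(\Phi)$ solves the $t_3$-equation and has zero initial term, so it vanishes.

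Let an irreducible polynomial divide no pair $(g_3,g_5)$. Then it does not divide $\det(\mathcal G_3+\epsilon\mathcal G_5)$ for generic $\epsilon$. So the pole order of $\tilde W_n$ along it is at most that of the right sides of (5.5).

For $n=1$, the denominator is a binary form in $(\eta_1,k)$. For $n=2$, Proposition 5.2 allows only poles of the kinds listed in (5.4). Choose $q$ and $\ell\ge1$ to cover $n\le2$. In each summand of (5.5), a given pole occurs in at most one of the two factors. So (5.4) follows for all $n$ by induction. ∎

Let $\mathcal W$ be the space of solutions $\varphi$ of (1.2) whose components are regular towers. It is the direct sum of the joint generalized eigenspaces of the $\mathsf p_j$. We call the joint eigenvalues *exponents*. Let $\mathcal W_k$ be the generalized eigenspace of $\mathsf p_1$ with eigenvalue $k$.

**Corollary 5.6.**

(i) *An exponent $p$ with $p_1=0$ is zero.*

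(ii) *For $k\ne0$, restricting $\varphi_0$ to the $x$-axis identifies $\mathcal W_k$ with $e^{kx}\mathbb C[x]^N$. Any tower solution with $p_1=k$ and $\varphi_0=0$ vanishes, even if it is irregular or depends on further parameters.*

(iii) *For $k\ne0$ and $\varphi\in\mathcal W_k$, the function $q(\eta_1,\mathsf p_1)\tilde\varphi_n$ has no fixed poles in $\eta_1$.*

*Proof.* Suppose a solution with exponent $p$ has its lowest term in order $n$. The equations for that term give $p_j+s_j=\gamma_j(p_1+s_1)^j$ identically in $\eta$, for some $\gamma$. If $p_1=0$, setting $\eta=0$ proves (i). If $p_1\ne0$ and $n\ge1$, the identity for $j=3$ is impossible. This proves uniqueness in (ii).

Every initial term is attained by $\operatorname{Res}_{\kappa=k}\Phi(\kappa)v(\kappa)$ for a suitable vector $v$ with a pole at $k$. By (5.4) and homogeneity, the degree of $\tilde W_n$ in $\eta$ is at most $w_a-w_b+\ell$. So these solutions are regular. On them $\mathsf p_1$ acts as multiplication by $\kappa$, which proves (iii). ∎

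## 6. The finite-dimensional case

Part (iii) of Theorem 1.9 follows from the next statement by induction on the rank. One applies it first to $M$, then to the kernel of the resulting morphism, and so on.

**Proposition 6.1.** *Let $M'\ne0$ be a graded submodule of the module $M$ of an extension. There is a graded morphism $M'\to M''$, with image of positive rank, such that every composition factor of $\mathbb S\otimes M''$ is of type $\mathcal F_\alpha$ or $\mathcal P(\Delta)$.*

Its proof occupies this section and the next.

A row $P\in M$ and a solution $\varphi\in\mathcal W$ give a tower $P(\varphi)$. Let $\mathcal V$ be the quotient of $\mathcal W$ by the solutions killed by all $P\in M'$. Let $\mathcal V_k$ be the image of $\mathcal W_k$.

By Corollary 5.6(ii), for $k\ne0$ the space $\mathcal V_k$ is Artinian over $\mathbb C[\mathsf p_1]$, and $\ker(\mathsf p_1-k)^l$ is finite-dimensional for each $l$. Moreover $\mathcal V_1\ne0$. Indeed, the lowest term of $P(\varphi)$ is a nonzero symbol applied to $\varphi_0$, and $\varphi_0$ is arbitrary in $e^x\mathbb C[x]^N$.

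Let $\mathcal V^+$ consist of the classes for which every $P(\varphi)$, $P\in M'$, is tame. The operators $\mathsf p_j$, $\mathsf f$ and $E_i$ ($i\ge0$) send solutions to solutions and commute with each $P$. Thus $\mathcal V^+$ is an $\mathfrak L$-module.

Each element of $\mathcal V^+$ is killed by a nonzero ideal $r(\lambda)\mathfrak g$. To see this, choose $r_0$ so that $r_0(\xi^2/4)\mathcal D(\xi)\varphi$ has no fixed poles. By (4.8), $r=\lambda r_0^2$ works.

We also use the rescaling
$$\varphi^\sigma_a(t,\eta)=\sigma^{w_a}\varphi_a(\sigma^jt_j,\eta/\sigma).$$
It maps $\mathcal V^+_k$ onto $\mathcal V^+_{\sigma k}$. For $\delta\in\mathfrak L$ of degree $i$, it satisfies $\delta(\varphi^\sigma)=\sigma^i(\delta\varphi)^\sigma$.

**Proposition 6.2.** $\mathcal V_1^+\ne0$.

*Proof.* The operators $H(\xi)$ and $R_l(\xi)$, $l\ge1$, annihilate $C$ and preserve exponents. By Corollary 5.6(ii), they map $\mathcal V_1$ into $\mathbb C(\xi)\otimes\mathcal V_1$. Their *coefficients* are the operators on $\mathcal V_1$ obtained by applying linear functionals on $\mathbb C(\xi)$. Take a minimal nonzero subspace $\mathcal V'\subset\mathcal V_1$ stable under these coefficients and the $\mathsf p_j$.

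Suppose some $R_l$ with $l\ge1$ is nonzero on $\mathcal V'$, and take the largest such $l$. By (4.4), its coefficients commute with all the operators under consideration. They preserve the finite-dimensional space $\ker(\mathsf p_1-1)\cap\mathcal V'$. By minimality, $R_l(\xi)$ is a scalar $\rho(\xi)\ne0$.

Let $B(\xi)=R_{l-1}(\xi)$ if $l>1$, and $B(\xi)=H(\xi)$ if $l=1$. Then
$$[\mathsf p_j,B(\xi)]=j\xi^{j-1}\rho(\xi).$$
Apply a functional that kills $\rho$ but not $\xi^2\rho$. We obtain an operator $B$ with $[\mathsf p_1,B]=0$ and $[\mathsf p_3,B]=1$. Taking the trace on $\ker(\mathsf p_1-1)\cap\mathcal V'$ gives a contradiction.

So the poles $\eta_i+\eta_l=0$ are simple on $\mathcal V'$. The remaining operators then commute, and $\mathcal V'$ is spanned by one element $\varphi$, with $H(\xi)\varphi=h(\xi)\varphi$.

It remains to show that $h$ vanishes at infinity. On towers with simple poles, $H(\xi)$ lowers the total degree in all variables, $\xi$ included, by at least 1. Indeed, division by $4\xi\xi'$ lowers it by 2, the residue raises it by at most 1, and $\Gamma_\xi$ has degree $-1$. Take $f=P(\varphi)$ with $f_n\ne0$ and degree bound $D$, and apply $H(\xi_1)\cdots H(\xi_s)$. If $h\neq0$, then
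$$s\deg h+\deg\tilde f_n\le D-s\qquad\text{for all }s.$$
Hence $\deg h\le-1$. ∎

**Proposition 6.3.** *Suppose $\mathcal V^+$ contains a finite-dimensional submodule $U$ on which the $\mathsf c_j$ are scalars and $\mathsf p_1$ is not nilpotent. Then Proposition 6.1 holds.*

*Proof.* Let $\rho$ be the representation on $U$. For $P\in M'$, regard $\varphi\mapsto P(\varphi)$ as a row $\Phi_P\in\mathcal T\otimes U^*$. It satisfies $\delta\Phi_P=\Phi_P\rho(\delta)$.

By Proposition 4.10, the row $Z_P=\Phi_P\Psi_\rho^{-1}$ is killed by $\mathfrak L$. By Proposition 4.9(ii), it lies in $C\otimes U^*$. Also
$$Z_{X_j\cdot P}=X_j(Z_P)+Z_P\,\rho(B_j),$$
so $Z$ is a morphism.

Let elements of $\mathfrak L$ of degree $i$ act on $U^*[z^{\pm1}]$ with an extra factor $z^i$. Inserting powers of $z$ to restore the weights turns $Z$ into a graded morphism
$$M'\to M''=C\otimes U^*[z^{\pm1}].$$

A finite-dimensional irreducible $\mathfrak g$-module is a tensor product of evaluation modules at distinct points. So each composition factor of $U$ determines a datum $\Delta$, and contributes the factor $C\otimes V(\Delta)[z^{-1}]$ to $M''$. The tuples $p(m)$ of this datum are exponents. By Corollary 5.6(i), there are two possibilities.

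- The datum is admissible. Since $V(\Delta)[z^{-1}]/V(\Delta)$ is a union of finite-dimensional modules, the factor contributes $d$ copies of $\mathcal P(\Delta)$.
- All $\lambda_i$ and $c_j$ vanish. Then the factor has rank 0.

The first possibility occurs at least once, because $\mathsf p_1$ is not nilpotent. Thus $M''$ has positive rank and the required composition factors.

Suppose the image of $M'$ had rank 0. By Proposition 3.1, the torsion of $\mathbb K\otimes U^*[z^{\pm1}]$ is $\mathbb K\otimes V'$. The submodule $V'$ is graded and stable under $z^{\pm1}$, so $V'=U_1[z^{\pm1}]$ with $U_1\subsetneq U^*$. All $Z_P$ then lie in $C\otimes U_1$. So every $P\in M'$ kills the nonzero subspace $U_1^\perp\subset U$. This contradicts the definition of $\mathcal V$. ∎

Let $\mathcal V^0\subset\mathcal V_1^+$ consist of the classes for which all $P(\varphi)$, $P\in M'$, have fixed poles only at 0.

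**Proposition 6.4.** *If $\mathcal V^0=0$, a submodule as in Proposition 6.3 exists.*

*Proof.* Choose a joint eigenvector of the $\mathsf c_j$ in $\mathcal V_1^+$, and let $U$ be the submodule it generates. Some ideal $r(\lambda)\mathfrak g$ kills the generator, and hence all of $U$. So one polynomial $q_1(\eta)=r(\eta^2/4)$ removes the fixed poles of all elements of $U$.

For $k\ne0$, the operator $q(\eta,\mathsf p_1)$ also removes the fixed poles of $U_k=U\cap\mathcal V_k$, by Corollary 5.6(iii). The nonzero polynomial
$$q_2(k)=\prod_\nu q_1(\nu k)$$
is a resultant. It lies in the ideal generated by $q_1(\eta)$ and $\prod_\nu(\eta-\nu k)$. So the elements of $q_2(\mathsf p_1)U_k$ have fixed poles only at 0. After rescaling they lie in $\mathcal V^0$, so they vanish. Therefore $U'=\bigoplus_{k\ne0}U_k$ is finite-dimensional.

Decompose $\mathfrak g/r\mathfrak g$ into the generalized eigenspaces $\mathfrak g_a$ of $\operatorname{ad}\mathsf p_1$. The finite-dimensional space $U'+\sum_{a\ne0}\mathfrak g_aU_{-a}$ is a submodule that contains the generator. It equals $U$. ∎

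## 7. The first-order case

We finish the proof of Proposition 6.1. We may assume that $\mathcal V^0\ne0$ and that Proposition 6.3 does not apply.

The space $\mathcal V^0$ is an $\mathfrak L$-module, and each of its elements is killed by some $\lambda^n\mathfrak g$. It is stable under $\mathcal E\varphi=\frac d{d\sigma}\varphi^\sigma\big|_{\sigma=1}$. For $\delta$ of degree $i$ we have $[\delta,\mathcal E]=i\delta$.

**Proposition 7.1.** *The subspace of $\mathcal V^0$ killed by $\lambda\mathfrak g$ and by all $\mathsf c_j$ is nonzero.*

*Proof.* Let $U$ be a minimal nonzero submodule of $\mathcal V^0$. The $\mathsf c_j$ act on it by scalars, so it is infinite-dimensional. Let $n\ge0$ be least such that $\lambda^{n+1}\mathfrak g$ kills $U$. Let $\mathcal V^{(n)}\subset\mathcal V^0$ be the whole subspace killed by this ideal. It is stable under $\mathcal E$.

Put $U_0=\ker(\mathsf p_1-1)\cap\mathcal V^{(n)}$. Since $\mathsf p_1\mathcal E=(\mathcal E+1)\mathsf p_1$, the operator $\mathsf p_1-1$ maps $\mathbb C[\mathcal E]U_0$ onto itself. Induction on the order of nilpotency gives $\mathcal V^{(n)}=\mathbb C[\mathcal E]U_0$.

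Let $\delta$ have degree $i>0$ and commute with $\mathsf p_1$ on $\mathcal V^{(n)}$. Then $\delta\mathsf p_1^{-i}$ commutes with both $\mathcal E$ and $\mathsf p_1$. So its characteristic polynomial on $U_0$ kills it on all of $\mathcal V^{(n)}$:
$$\prod_s\big(\delta-\kappa_s\mathsf p_1^{\,i}\big)=0.\tag{7.2}$$

Take $\delta=\mathsf c_j$. If it were a nonzero scalar on $U$, then (7.2) would be a nontrivial polynomial equation for $\mathsf p_1$. This would make $U$ finite-dimensional. So $\mathsf c_j=0$ on $U$.

Suppose $n\ge1$, and take $\delta=\lambda^n\mathsf e$. On $\mathcal V^{(n)}$ it commutes with $\mathsf p_1$ and with $\lambda^n\mathsf h$, while $[\lambda^n\mathsf h,\mathsf p_1]=2\delta$. Apply $\operatorname{ad}(\lambda^n\mathsf h)$ to (7.2) as many times as the degree of (7.2) in $\mathsf p_1$. The result says that a power of $\delta$ vanishes.

The elements of $\lambda^nsl_2$ commute on $\mathcal V^{(n)}$. The annihilator of $\mathcal V^{(n)}$ in their symmetric algebra is $sl_2$-invariant, and so is its radical. So all of $\lambda^nsl_2$ acts nilpotently. It kills a nonzero vector of $U$, and hence kills $U$. This contradicts the choice of $n$. ∎

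On the subspace of Proposition 7.1 we have $\mathsf p_1=\mathsf e$, and $\mathsf p_j=0$ for $j>1$. The operators $\mathsf h+2\mathcal E$ and $\Omega=\mathsf h^2+2\mathsf h+4\mathsf{fe}$ commute with each other, with $sl_2$ and with $\mathcal E$. Choose a joint eigenvector $\varphi$ of both with $\mathsf e\varphi=\varphi$, and consider its rescalings $\varphi^k$.

Let $P\in M'$ have weight $w$. The denominators of $P(\varphi)$ are homogeneous. So each reduced term $\tilde f_n$ of $f=P(\varphi^k)$ is $e^{kx}$ times a Laurent polynomial in $k$, homogeneous of degree $w$ in $(k,\eta)$. By regularity of $\varphi$, the pole order at $k=0$ is bounded independently of $n$ and $P$. Choose the integer $l$ so that $g(k)=k^l\varphi^k$ is finite and nonzero at $k=0$.

For some constant $\beta$, we then have $\mathsf eg=kg$ and $\mathsf hg=(\beta-2k\partial_k)g$. If $\Omega_0$ is the eigenvalue of $\Omega$, then
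$$4k\,\mathsf fg=\big(\Omega_0-(\beta-2k\partial_k)^2-2(\beta-2k\partial_k)\big)g.$$
Setting $k=0$ gives $\Omega_0=\beta^2+2\beta$. Thus
$$\mathsf eg=kg,\qquad\mathsf hg=(\beta-2k\partial_k)g,\qquad\mathsf fg=(\beta\partial_k-k\partial_k^2)g.\tag{7.3}$$

Now take $\psi^{(1)},\psi^{(2)}$ from the proof of Proposition 4.10 at $\lambda=0$, and set
$$\chi(k)=(\psi^{(1)})^\beta\exp\big(k\psi^{(2)}/\psi^{(1)}\big).$$
Here $\psi^{(1)}-1$ and $\psi^{(2)}/\psi^{(1)}-x$ have zero initial term, and their reduced terms are homogeneous of degrees $0$ and $-1$. So $\chi(k)$ is tame. Its reduced terms are $e^{kx}$ times polynomials in $k$, homogeneous of degree 0 in $(k,\eta)$.

By (1.5), $\chi$ solves $\mathcal F_{-\beta}$. By the rule $\delta\Psi=\Psi\cdot\delta$, it satisfies (7.3) and is killed by $\lambda\mathfrak g$.

Let $T\in C[\partial]$ have weight $w+l$. The algebra $\mathfrak g$ acts on the difference $P(g)-T(\chi)$ by differential operators in $k$, so Proposition 4.9(i) applies to it. Its lowest reduced term, of order $n$ say, is $e^{kx}\prod\eta_i^2$ times a polynomial in $(k,\eta)$ that is symmetric in $\eta$. This term can be cancelled by changing $T$. It has degree $w+l$, so it can be nonzero only if $2n\le w+l$.

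After finitely many steps we obtain $P(g)=T_P(\chi)$. The operator $T_P$ is unique, as one sees from the lowest term. The map $P\mapsto T_P$ is a nonzero morphism $M'\to\mathcal F_{-\beta}$, graded up to a shift. Its image has rank 1. This proves Proposition 6.1, and with it Theorem 1.9. ∎

## 8. Extensions with one and two components

Let $J=\{1,3,5\}$. We abbreviate $\psi$ at spectral parameter $\lambda z^2$ to $\psi_\lambda$, and the exponential in (1.6) to $E(c_1,c_3,c_5)$.

**Corollary 8.1.** *Up to rescaling, the admissible data with $N(\Delta)=1$ are*
$$E(1,c_3,c_5),\qquad\psi_1,\qquad\psi_1^2,\qquad\psi_1E(1,4,16),\qquad\psi_1\psi_{-1}.\tag{8.2}$$
*Those with $N(\Delta)=2$ are the five products (8.2) multiplied by $\psi_0$, together with*
$$\begin{gathered}\psi_1^3,\qquad\psi_1^4,\qquad\psi_1^2E(2,8,32),\qquad\psi_1^2\psi_{-1}^2,\qquad\psi_1\psi_i\psi_{-1}\psi_{-i},\\ \psi_1E(c)\quad(c\ne0,\ c_1\ne\pm1),\qquad\psi_1\psi_\lambda\quad(\lambda\ne0,\pm1).\end{gathered}\tag{8.3}$$

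*Proof.* A factor $\psi_0^n$ multiplies $N$ by $n+1$, so assume all $\lambda_i\ne0$. The case $r=0$ gives $E(1,c_3,c_5)$. Let $r\ge1$, and let $T=\prod(n_i+1)$ be the number of branches. The order $d$ divides $2r$, and $d$ is even exactly when $c=0$.

Suppose there are two null branches $m\ne m'$. The integers $l_i=(m_i-m_i')/2$ satisfy $\sum l_i\mu_i^j=0$ for $j=1,3,5$. By Vandermonde's determinant, at least four $l_i$ are nonzero. By Newton's identities, a multiset of at most six numbers whose first, third and fifth power sums vanish is symmetric under negation. Since the $\lambda_i$ are distinct and nonzero, this forces $\sum|l_i|\ge7$.

Thus $r\ge4$ and $\sum n_i\ge7$, which gives $T>8r$. At most half of the branches are null, so $N>2$.

Hence $N\le2$ implies that the number $\nu$ of null branches is 0 or 1, and $T-\nu\le2d\le4r$. This excludes $r\ge5$. The other cases are as follows.

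- For $r=4$, we need $d=8$ and $T=16$. This is $\psi_1\psi_i\psi_{-1}\psi_{-i}$.
- For $r=3$, the $\lambda_i$ must be the cube roots of unity, with all $n_i=1$ and $c_1=0$. This has two null branches and is excluded.
- For $r=2$, either $d=2$ and $T=4$, or $d=4$ and $n_1=n_2\le2$.
- For $r=1$, either $c=0$ and $n_1\le4$, or $c\ne0$ and $T-\nu\le2$. In the latter case a null branch determines $c$.

These cases give (8.2) and (8.3). ∎

The products (8.2) solve, in order, Kupershmidt's decomposed, Lax, dual linearized, dual strange and mysterious equations. The substitution $\varphi\mapsto\varphi_x$ makes each of his three dual pairs a single equivalence class, so these five classes contain all eight extensions of [7, §6]. The use of squared eigenfunctions is classical. The strange equation was solved by expressions linear in $\psi$ by Miller and Clarke [11]. The mysterious one is tied to the Hirota–Satsuma system, for which see [14].

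## 9. Higher flows

We keep $J=\{1,3,5\}$. An extension *admits* $X_j$ if it can be completed to an extension for $J\cup\{j\}$.

**Corollary 9.1.** *If an extension equivalent to $\mathcal P(\Delta)$ admits $X_j$, then $\sum_im_i\mu_i^j$ takes the same value on all null branches. Conversely, $\mathcal P(\Delta)$ admits every such flow, and these extended flows can be chosen to commute with one another.*

*Proof.* The completed extension is irreducible. By Theorem 1.9, it is equivalent to some $\mathcal F_\alpha$ or $\mathcal P(\Delta')$ for the set $J\cup\{j\}$. Now forget the $j$-th flow. Part (ii) of the theorem excludes $\mathcal F_\alpha$, and shows that $\Delta'$ without $c_j$ is a rescaling of $\Delta$. The admissibility of $\Delta'$ is then the stated condition.

Conversely, choose $c_j$ so that $p_j$ vanishes on the null branches, and take $c_j=0$ if there are none. Since $G$ permutes the null branches, it still fixes the enlarged datum. The module constructed in Proposition 2.5 is therefore unchanged. ∎

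In particular, every $\mathcal P(\Delta)$ in Corollary 8.1 extends to the whole KdV hierarchy. So do the $N$-component extensions given by $\psi^{2N-1}$ and $\psi^{2N}$. In general this is false.

**Example 9.2.** Let $\mu_1,\dots,\mu_7$ be the roots of
$$\mu^7-2\mu^5-2.$$
The polynomial is irreducible by Eisenstein's criterion, and no two of its roots are opposite. Take $\lambda_i=\mu_i^2$, all $n_i=1$, and $c=0$. The power sums of the roots are given by
$$\sum_{j\ge1}s_jt^j=-t\frac d{dt}\log(1-2t^2-2t^7).$$
So $s_1=s_3=s_5=0$, while $s_2>0$ and $s_j>0$ for every odd $j\ge7$.

The Galois group contains a 7-cycle. The rational linear relations among the roots form a proper invariant subspace of $\mathbb Q^7\cong\mathbb Q\oplus\mathbb Q(e^{2\pi i/7})$, and this subspace contains $(1,\dots,1)$. It is therefore the line spanned by that vector. So the null branches are exactly $\pm(1,\dots,1)$, and the datum is admissible. Since $s_2\ne0$, we have $d=2$. Hence
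$$N(\Delta)=(2^7-2)/2=63.$$
On the two null branches, $\sum m_i\mu_i^j=\pm s_j$. By Corollary 9.1, this irreducible 63-component extension of the third- and fifth-order flows admits no KdV flow of order $j\ge7$.

Systems with one higher symmetry and no others are known from the work of Beukers, Sanders and Wang on Bakirov's equation [2], where the underlying field satisfies a linear equation. In Example 9.2 the underlying field satisfies KdV, and the linear part cannot be split into smaller blocks.
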